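\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\subsection}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf (\arabic{section}\alph{subsection}) #1.}}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CO}{\mathit{CO}}
\newcommand{\Fuk}{\mathit{Fuk}}
\newcommand{\triv}{\mathit{triv}}
\newcommand{\toy}{\mathit{toy}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Jp}{J^{\mathit{prod}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
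\newtheorem{addendum}[lemma]{Addendum}

\begin{document}

\title{\bf Lagrangian flux and blowups\\ along symplectic mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By blowing up along symplectic mapping tori, Seidel obtained two simply-connected symplectic $28$-manifolds which are deformation equivalent but not isomorphic. We give a short proof of his theorem, which compares the dimensions of four Floer cohomology groups.
\end{abstract}

\section*{Introduction}

{\bf Motivation.}
A symplectic mapping torus carries a flow which travels once around the base and comes back as the monodromy. If one embeds the mapping torus into a simply-connected manifold and blows it up, that flow is lost. Seidel \cite{flux} proved that the blowup can still remember the monodromy. He replaced the flow by algebraic families of objects in the Fukaya category, parametrized by an elliptic curve. Constructing and comparing those families takes theta function identities, a spectral sequence for fixed point Floer cohomology, homological mirror symmetry for the quartic surface, a split-generation criterion, relative Gromov-Witten invariants, and quilts. The proof given here uses none of these. It starts from the observation that the flow still moves individual Lagrangian submanifolds near the exceptional divisor.

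{\bf The examples.}
Let $K$ be a quartic surface containing an elliptic curve $T$. Consider a product of Dehn twists $f = \tau_{L_1}\tau_{L_2}$ on $K$ which is smoothly isotopic to the identity (the specific choice is recalled in Section \ref{subsec:quartic}). Let $N$ be the product of $T$ with the symplectic mapping torus of $f \times f$, acting on $K^- \times K$. It is diffeomorphic to $N^{\triv} = T^2 \times K^2 \subset K^7$, and has a symplectic embedding into $K^7$ in the same homotopy class. Write $B$ and $B^{\triv}$ for the blowups of $K^7$ along $N$ and $N^{\triv}$. The main theorem of \cite{flux} is:
\begin{quote}\it
If the size of the blowups is sufficiently small, there is no symplectic isomorphism between $B$ and $B^{\triv}$.
\end{quote}
We prove this for a larger class of automorphisms (Assumption \ref{th:f}), for any choice of homotopies from them to the identity, and for any symplectic embedding in the resulting homotopy class.

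{\bf The invariant.}
Every Lagrangian sphere $P \subset K$ gives rise to a Lagrangian submanifold $F(P) \subset B$. Moving around the base is a Lagrangian isotopy, with nonzero flux, from $F(P)$ to $F(fP)$. Fix any object $L'$ of the Fukaya category of $B$, and let $m(P)$ be the dimension of $\HF^*(L',F(P))$, where $F(P)$ carries a flat line bundle which is generic in the direction of the flux. This number does not change during the isotopy, so $m(fP) = m(P)$. Since $\HF^*(L_1,L_2)$ has dimension at least $3$, the exact triangles for the two Dehn twists then give
\[
3\,m(L_1) \leq 2\,m(L_2), \qquad 3\,m(L_2) \leq 2\,m(L_1).
\]
Hence $m(L_1) = 0$, whatever $L'$ is. If $B$ were isomorphic to $B^{\triv}$, we could take $L'$ to be one of the product Lagrangian submanifolds of $B^{\triv}$. For a suitable one, an intersection number forces $m(L_1) > 0$.

Several ideas are borrowed. The manifolds, the use of the $h$-principle, and the torus in the local model of the blowup come from \cite{flux}, which for the last of these follows \cite{smith}. Seidel also stretches the neck, and shows that the unwanted curves cancel; we arrange that there are none. The invariance of $m$ is an instance of Fukaya's trick \cite{cyclic}, and is close in spirit to \cite{ono,damian}. The rank inequality coming from the exact triangle is the one exploited in \cite{keating}. Detecting Floer cohomology through open-closed maps goes back to \cite{biran-cornea,abouzaid}. For a further development of Seidel's own approach, see \cite{kartal}.

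{\bf Structure of the paper.}
Section \ref{sec:floer} states the general results from Floer theory which we use. Like \cite{flux}, we depend on virtual techniques. Section \ref{sec:tori} puts $N$ into a convenient position. Section \ref{sec:blowup} proves the vanishing statement (Proposition \ref{th:vanishing}) and deduces the theorem (Corollary \ref{th:main}).

\section{Floer cohomology\label{sec:floer}}

We work over the Novikov field $R$, with complex coefficients and real powers of a variable $\hbar$. Lagrangian submanifolds are closed and {\it Spin}, and carry flat $\bC^*$-bundles. A symplectic manifold may be noncompact, provided that the holomorphic curves under consideration stay in a compact subset.

\subsection{Fukaya categories}
Take a symplectic manifold $X$, a tame almost complex structure $J$, and a finite collection of cleanly intersecting Lagrangian submanifolds. The de Rham version \cite{cyclic,functor,afooo} of the theory from \cite{fooo} yields a strictly unital filtered curved $A_\infty$-category, with operations
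\begin{equation} \label{eq:weights}
\mu^d = \sum_A \hbar^{\omega_X(A)}\, \mathit{hol}(\partial A)\, \mu^d_A.
\end{equation}
Here, $A$ runs over sums of classes of stable $J$-holomorphic polygons. The term $\mu^d_A$ is constructed from neighbourhoods of the moduli spaces, and involves neither $\omega_X$ nor the flat bundles. For a single Lagrangian submanifold, it has degree $2-d-\mathrm{Mas}(A)$, where $\mathrm{Mas}$ is the Maslov index.

A {\em brane with potential $w$} is a Lagrangian submanifold with a bounding cochain. This is an odd cochain $b$, involving only positive powers of $\hbar$, such that $\sum_d \mu^d(b,\dots,b)$ is $w$ times the unit $e$. Such branes form a $\bZ/2$-graded $A_\infty$-category $\Fuk(X)_w$ over $R$.

A path of tame almost complex structures induces an isomorphism of curved categories. It is given by sums of the form \eqref{eq:weights}, with terms of degree $1-d-\mathrm{Mas}(A)$. Up to homotopy, it depends only on the homotopy class of the path, and is compatible with concatenation and with passing to subcollections. We use these isomorphisms to regard branes as independent of $J$. Floer cohomology is invariant under Hamiltonian isotopies of either brane. For these facts, see \cite[Chapters 4 and 5]{fooo}, \cite[Sections 11--14]{cyclic} and \cite[Sections 13--15]{functor}.

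Call $J$ {\em positive} for $L$ if all non-constant stable discs with boundary on $L$ have Maslov index at least $2$. In that case, for degree reasons, $b = 0$ is a bounding cochain, and its potential is the weighted count of Maslov index $2$ discs. For the same reason, a path of positive structures takes $0$ to $0$.

We also need paths with one endpoint at infinity.

\begin{lemma} \label{th:limit}
Let $X$ and $\hat X$ have a common open subset $X_0$, containing our Lagrangian submanifolds. Take tame structures $\hat J$ on $\hat X$ and $J_s$, $s \geq 0$, on $X$, which all agree on $X_0$. Suppose that every stable $\hat J$-holomorphic polygon lies in $X_0$. Suppose also that for each $E$ there is an $s(E)$, such that the same holds for stable $J_s$-holomorphic polygons of area $\leq E$ if $s \geq s(E)$.

Then $(J_s)$ induces an isomorphism from the curved category of $(\hat X,\hat J)$ to that of $(X,J_0)$, of the same form as for a path. A one-parameter family of such data, with uniform $s(E)$, induces a homotopy modulo $\hbar^E$ for every $E$.
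\end{lemma}

\begin{proof}
Modulo $\hbar^E$, only curves of area $\leq E$ enter into the constructions. Their moduli spaces are the same for $\hat J$ and for $J_{s(E)}$, so the interval $[0,s(E)]$ gives an isomorphism modulo $\hbar^E$. Enlarging the interval appends a path along which these moduli spaces are constant, and that changes the isomorphism by a homotopy. Such a system of truncated isomorphisms is exactly what one obtains for an ordinary path, and one passes to the limit in the same way \cite[Section 7.2]{fooo}, \cite[Section 14]{cyclic}. The last statement is homotopy invariance, applied to $[0,s(E)]$.
\end{proof}

Homotopies modulo every $\hbar^E$ are enough to identify the dimensions of Floer cohomology with a transverse brane. Indeed, the differential is a finite matrix over the valuation ring of $R$, and its rank is determined by its reductions modulo all $\hbar^E$.

\subsection{Three general theorems}
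The first one concerns a quartic surface $K$. For generic $J$, a Lagrangian sphere in $K$ bounds no non-constant stable discs, since simple spheres and discs have negative expected dimension \cite{lazzarini}. It is therefore a brane with $b = 0$, and can be $\bZ$-graded.

\begin{theorem}[Seidel] \label{th:triangle}
For Lagrangian spheres $L,P \subset K$, there is an exact triangle
\[
\HF^*(L,P) \otimes L \longrightarrow P \longrightarrow \tau_L P
\]
of twisted complexes over $\Fuk(K)_0$. Each sphere can be replaced by a Hamiltonian isotopic one.
\end{theorem}

See \cite[Corollary 17.17]{book} for exact manifolds, and \cite{oh} for the extension of the underlying analysis to closed Calabi-Yau manifolds.

\begin{theorem}[K\"unneth] \label{th:kunneth}
A brane $G \subset X_1$ with potential $w$ defines an $A_\infty$-functor $\Fuk(X_2)_0 \rightarrow \Fuk(X_1 \times X_2)_w$, which takes $P$ to $G \times P$. If both factors have positive almost complex structures and zero bounding cochains, the product has zero bounding cochain.
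\end{theorem}

See \cite{amorim} for a single $P$, and \cite[Section 16]{functor} for collections. The second reference takes $w = 0$. This is no restriction: by strict unitality, one can subtract $we$ from $\mu^0$ for both $X_1$ and $X_1 \times X_2$, without affecting any of the $A_\infty$-relations.

Finally, a brane $L$ in a closed manifold $X$ has a closed-open map
\[
\CO_L: H^*(X;R) \longrightarrow \HF^*(L,L).
\]
It counts discs with an interior input and a boundary output, and is compatible with changes of $J$ \cite[Sections 3.8 and 4.6]{fooo}. Write $\OO(L) \subset H_*(X;R)$ for the annihilator of its kernel.

\begin{theorem}[Abouzaid-Fukaya-Oh-Ohta-Ono] \label{th:cardy}
Let $L,L'$ be branes with the same potential, such that $\HF^*(L',L) = 0$. Then $\OO(L)$ and $\OO(L')$ are orthogonal for the intersection pairing.
\end{theorem}

This is the simplest case of the Cardy relation from \cite{afooo}. By the duality theorem proved there, $\OO(L)$ is the image of the open-closed map on $\HF^*(L,L)$. The Cardy relation expresses the pairing of two open-closed images as a supertrace on $\HF^*(L',L)$.

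\section{Symplectic mapping tori\label{sec:tori}}

From now on, $K$ is a smooth quartic surface containing a smooth elliptic curve $T$. We scale the Fubini-Study form so that $T$ has area $1$, and identify $T$ symplectically with $\bR^2/\bZ^2$. The aim of this section is to find an almost complex structure on $M = K^7$ whose holomorphic spheres avoid certain Lagrangian submanifolds of $N$.

\subsection{The monodromy\label{subsec:quartic}}
We consider two symplectic automorphisms $f_1,f_2$ of $K$, subject to:

\begin{assumption} \label{th:f}
Both $f_k$ are homotopic to the identity. The map $f_1$ is the identity near some Lagrangian sphere $W$. The map $f_2$ is Hamiltonian isotopic to $\tau_{L_1}\tau_{L_2}$, where $L_1,L_2$ are Lagrangian spheres with $\dim \HF^*(L_1,L_2) \geq 3$.
\end{assumption}

The example from \cite{flux} is as follows. Smoothing a quartic with an $(A_3)$ singularity produces a chain of Lagrangian spheres $V_1,V_2,V_3 \subset K$. Set
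\[
\sigma = \tau_{V_1}\tau_{V_3}, \quad L_1 = \sigma V_2, \quad L_2 = \sigma^{-1}V_2, \quad f = \tau_{L_1}\tau_{L_2}.
\]
Since $K$ is symplectically isomorphic to a real quartic, it has an anti-symplectic involution $\iota$. Using that to identify $K^-$ with $K$ turns $f \times f$ into $\iota f \iota \times f$.

\begin{lemma}
After a Hamiltonian isotopy of $f$, the pair $(f_1,f_2) = (\iota f \iota, f)$ satisfies Assumption \ref{th:f}.
\end{lemma}

\begin{proof}
The map $f = \sigma \tau_{V_2} \sigma^{-2} \tau_{V_2} \sigma$ lies in the normal subgroup generated by the $\tau_{V_k}^2$. It is therefore a product of squared Dehn twists and their inverses, and those are smoothly isotopic to the identity \cite[Proposition 1.1]{lectures}.

In suitable affine coordinates, a quartic with an $(A_3)$ point has equation $x_1x_2 + (\text{cubic terms other than } x_3^3) + (\text{quartic terms}) = 0$. Among such equations, having an $(A_3)$ point at the origin is a Zariski open condition. These quartics therefore form a connected family. By Moser's argument, the spheres $V_k$ do not depend on which one is smoothed, up to a symplectic automorphism of $K$ and Hamiltonian isotopies. The quartic
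\[
x_0^2x_1x_2 + x_1^2(x_0x_2 + x_3^2) + x_2^4 + x_3^4 = 0
\]
has an $(A_3)$ point at $[1:0:0:0]$ and a node at $[0:1:0:0]$. The vanishing cycle of the node is disjoint from the $V_k$, and we take $W$ to be its image under $\iota$.

Grade the $V_k$ so that the Floer cohomology of neighbours lies in degree $1$. Theorem \ref{th:triangle} gives the first of the following exact triangles. The second is its image under $\sigma$, since $\tau_{V_k}V_k = V_k[-1]$:
\[
V_2 \rightarrow \sigma V_2 \rightarrow V_1 \oplus V_3, \qquad
\sigma V_2 \rightarrow \sigma^2 V_2 \rightarrow (V_1 \oplus V_3)[-1].
\]
By the first triangle, $\HF^1(V_2,\sigma V_2)$ surjects onto the kernel of a map $R^2 \rightarrow R$, hence is nonzero. By the second, it injects into $\HF^1(V_2,\sigma^2V_2)$. The Euler characteristic of $\HF^*(V_2,\sigma^2V_2) \cong \HF^*(L_2,L_1)$ is $2-2+2 = 2$, so its dimension is at least $4$. The same holds for the dual space $\HF^*(L_1,L_2)$.
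\end{proof}

Given $f_1,f_2$ as in Assumption \ref{th:f}, let $\tilde N = T \times (\bR \times S^1) \times K \times K$, with coordinates $(p,q)$ and form $dp \wedge dq$ on the cylinder. Set
\begin{equation} \label{eq:deck}
N = \tilde N \;/\; (y,p,q,x_1,x_2) \sim (y,p-1,q,f_1(x_1),f_2(x_2)).
\end{equation}
Any choice of homotopies $(g_{k,p})_{0 \leq p \leq 1}$ from the identity to $f_k$ defines a homotopy equivalence
\[
g: N \longrightarrow N^{\triv} = T^2 \times K^2, \qquad
g(y,p,q,x_1,x_2) = (y,p,q,g_{1,p}(x_1),g_{2,p}(x_2)).
\]
We identify $N^{\triv}$ with $T^2 \times K^2 \times \{\mathit{point}\} \subset M$, and fix a symplectic embedding $i: N \rightarrow M$ homotopic to $g$. One such embedding will be constructed below.

A Hamiltonian isotopy of $f_k$ changes $N$ only by a symplectic isomorphism, which is compatible with $g$ up to homotopy. Write $\PP = \{L_1,\, L_2,\, f_2L_2,\, f_2^{-1}L_1\}$. After small Hamiltonian perturbations, we may assume that $L_1$ and $L_2$ are transverse to each other and to the other two spheres in $\PP$. Fix a linear circle $S^1 \subset T$. For $P \in \PP$ and $t \in [0,1]$, consider the Lagrangian submanifold
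\[
\Lambda_t(P) = S^1 \times (\{t\} \times S^1) \times W \times P
\]
of $\tilde N$, or of $N$. Inside $N$, we have $\Lambda_1(P) = \Lambda_0(f_2P)$.

\subsection{Embeddings}
Let $V$ and $X$ be closed symplectic manifolds, with $\dim V < \dim X$. A formal symplectic immersion is a map $V \rightarrow X$ which pulls back $[\omega_X]$ to $[\omega_V]$, covered by a symplectic bundle monomorphism $TV \rightarrow TX$. Gromov's $h$-principle says that the space of symplectic immersions is weakly homotopy equivalent to that of formal ones \cite[3.4.2]{gromov}.

\begin{lemma} \label{th:h}
If $\dim X \geq 2\dim V + 2$, any homotopy between two symplectic embeddings $V \rightarrow X$ can be deformed, relative to its endpoints, to a path of symplectic embeddings.
\end{lemma}

\begin{proof}
The space of linear symplectic embeddings $TV_v \rightarrow TX_x$ is $(\dim X - \dim V)$-connected. Hence, the homotopy lifts to a path of formal symplectic immersions with the given endpoints, and the $h$-principle turns that into a path of actual ones. A small generic perturbation consists of embeddings, and Moser's argument makes them symplectic again.
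\end{proof}

In particular, $i$ is unique up to symplectic isotopy. Sufficiently small blowups along isotopic symplectic submanifolds are isomorphic, again by Moser's argument. We are therefore free to choose $i$.

\subsection{Almost complex structures}
Choose a compatible $J_K$ on $K$ without non-constant spheres, and without non-constant discs on $W$, $P$ or $f_2P$, for $P \in \PP$. Simple spheres have expected dimension $-2$, so there are paths $J_{k,p}$ from $J_K$ to $f_k^*J_K$ without non-constant spheres. We let these paths vary only in a compact subinterval of $(0,1/3)$, and extend them by $J_{k,p+1} = f_k^*J_{k,p}$. Together with a constant complex structure $J_T$ on $T$, they define a structure $J_N = J_T \times J_T \times J_{1,p} \times J_{2,p}$ on $N$.

\begin{lemma} \label{th:no-spheres}
For suitable $i$ and $J_T$, there are a symplectic tubular neighbourhood $U \times N \subset M$, where $U \subset \bC^8$ is a ball, and a tame almost complex structure $J_M$, with the following properties.

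(i) On $U \times N$, $J_M$ is the product of the standard structure and $J_N$.

(ii) Take a connected nodal $J_M$-holomorphic curve, consisting of spheres and of at least one (possibly constant) polygon, with all polygons lying in $N$. Suppose that its boundary lies on the $\Lambda_0(P)$, $P \in \PP$, or else on a single $\Lambda_t(P)$. Then all its spheres are constant.
\end{lemma}

\begin{proof}
Think of $M$ as fibred over its first two factors, with fibre $Y = K \times K \times K^3$. Let $\theta_0: K \times K \times U' \rightarrow Y$ be the product of the identity and a Darboux chart, where $U' \subset \bC^6$ is a small ball.

By Lemma \ref{th:h}, the homotopy $g_{k,p}$ can be realized by symplectic embeddings $K \rightarrow K \times K^3$, going from the inclusion to its composition with $f_k$. The standard normal framings at the two ends extend over this path: $K$ has a cell decomposition with only even-dimensional cells, so $[K,U(6)] = 0$. The path therefore extends to tubular neighbourhoods. Applying this to $f_1$ for $p \in [1/3,2/3]$, and then to $f_2$ for $p \in [2/3,1]$, we get symplectic embeddings
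\[
\theta_p: K \times K \times U' \longrightarrow Y, \qquad \theta_1 = \theta_0 \circ (f_1 \times f_2 \times \id).
\]
They are independent of $p$ in neighbourhoods of $[0,1/3]$, $2/3$ and $1$.

Next, we choose a loop of compatible structures $J_{Y,p}$ on $Y$ for which $\theta_p$ is holomorphic. The source carries $J_{1,p} \times J_{2,p}$ and the standard structure on $U'$. For $p$ near $[0,1/3]$, $2/3$ or $1$, take a product of structures on $K$ without non-constant spheres. On each of the two remaining intervals, one $K$ factor is not involved in the isotopy. Keep its structure fixed, and choose that on the complementary factor $K^4$ generically outside the tubular neighbourhood. No non-constant sphere lies entirely in that neighbourhood, so standard transversality applies \cite{mcduff-salamon}. Since $c_1 = 0$, the spheres sweep out a subset of codimension at least $4$ in the product of the interval and $K^4$. They therefore miss any given one-parameter family of surfaces. We apply this to the images of $W$ on the first interval, and to those of $P \in \PP$ on the second. The outcome is:
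\begin{equation} \label{eq:miss}
\parbox{0.85\textwidth}{For $p \in [0,1/3]$, there are no non-constant $J_{Y,p}$-holomorphic spheres. For any $p \in [0,1]$, no such sphere meets $\theta_p(W \times P \times \{0\})$.}
\end{equation}

The $\theta_p$, together with tubular neighbourhoods $T \times D^2 \subset K$ in the first two factors, define an open embedding $\Theta: U \times N \rightarrow M$. Its restriction to $N$ is homotopic to $g$. We have
\[
\Theta^*\omega_M = \omega_U + \omega_N + dp \wedge dH,
\]
where $H$ is a Hamiltonian for the vertical vector field $\xi = \partial_p\theta_p$. It is independent of $q$, and vanishes near $p = 0,1$. Take a cutoff function $\rho$ on $U$, equal to $1$ near the origin, and replace $\omega_M$ by $\omega_M - dp \wedge d(\rho H)$. This is the pullback of $\omega_M$ by the diffeomorphism $q \mapsto q - \rho H$, which is isotopic to the identity, so the change is harmless. Now $\Theta$ is symplectic where $\rho = 1$, and we set $i = \Theta|N$.

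Define $J_T$ by $J_T\partial_p = c\,\partial_q$, for a large constant $c$. On each of the first two factors of $M$, take a compatible structure without non-constant spheres, which on $T \times D^2$ is the product of $J_T$ and the standard structure. Extend $J_{Y,p}$ to a family of compatible structures on all the fibres, independently of $c$. The direct sum of these structures is compatible with the original form on $M$. Let $J_M$ be its conjugate by the automorphism $\id + \rho\, dp \otimes \xi$ of $TM$. In the metric given by the direct sum, $|dp| = c^{-1/2}$. Both $\rho\, dp \otimes \xi$ and $dp \wedge d(\rho H)$ therefore have norm $O(c^{-1/2})$, and $J_M$ is tame for large $c$. Property (i) holds after shrinking $U$.

Projection to the first two factors is holomorphic. It is constant on spheres. It is also constant on our polygons, because $\pi_2(T^2, S^1 \times S^1) = 0$. A curve as in (ii) therefore lies in one fibre $(Y,J_{Y,t})$. If $t \leq 1/3$, that fibre has no non-constant spheres. If $t > 1/3$, the polygons are constant by the choice of $J_K$, and the second part of \eqref{eq:miss} applies.
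\end{proof}

\section{Blowing up\label{sec:blowup}}

Let $B$ and $B^{\triv}$ be the blowups of $M$ along $N$ and $N^{\triv}$, of the same small size $\delta$. In any blowup, $u$ denotes minus the Poincar\'e dual of the exceptional divisor. We ignore shifts of branes, since only the dimensions of Floer cohomology groups will matter.

\subsection{The local model}
The blowup $B^{\toy}$ of $\bC^8$ at the origin is a toric manifold, with moment polytope $\{t_k \geq 0,\ t_1 + \cdots + t_8 \geq \delta\}$. Let $C \subset B^{\toy}$ be the torus lying over $(\delta/7,\dots,\delta/7)$, with its standard {\it Spin} structure, and write $\lambda = \hbar^{2\pi\delta/7}$.

We use the following facts from \cite{cho-oh}. Holomorphic discs with boundary on $C$ are given by Blaschke products in homogeneous coordinates. They are regular, and their Maslov index is twice their intersection number with the nine toric divisors. Non-constant spheres have Chern number at least $7$, so the complex structure is positive for $C$. In terms of the holonomies $y_k$ of a flat bundle, the potential is
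\[
\lambda\,(y_1 + \cdots + y_8 + y_1 \cdots y_8),
\]
and $\HF^*(C,C) \neq 0$ at any critical point. We fix the critical point $y_1 = \cdots = y_8 = -1$, whose potential is $w = -7\lambda$.

\begin{lemma} \label{th:toy}
$\CO_C(u^j) = \pm\lambda^j e$ for $0 \leq j \leq 7$.
\end{lemma}

\begin{proof}
The class $u^j$ is Poincar\'e dual to the intersection of the proper transforms of the first $j$ coordinate hyperplanes. For degree reasons, only stable discs of Maslov index $\leq 2j$ contribute. They have no sphere components, since a sphere together with the non-constant disc leading to it has index at least $16$. To meet our cycle, such a disc must therefore meet each of the $j$ divisors once, and no other toric divisor. Through each point $(c_1,\dots,c_8) \in C$ there is exactly one such disc meeting the cycle, namely $\zeta \mapsto (\zeta c_1,\dots,\zeta c_j,c_{j+1},\dots,c_8)$. It is cut out transversally, and has area $2\pi j\delta/7$.
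\end{proof}

Set $\hat B = B^{\toy} \times \tilde N$, and
\[
F_t(P) = C \times \Lambda_t(P).
\]
We take $\delta$ so small that $C$ lies in the blowup $U^{\toy}$ of $U$. Then $F_t(P)$ lies in an open subset common to $\hat B$ and $B$, namely $X_0 = U^{\toy} \times \{|p-t| < 1/4\}$.

Call an almost complex structure on $\hat B$ {\em fibred} if it is the product of the toric structure, $J_T \times J_T$, and compatible structures on the two $K$ factors which depend on $p$. These form a contractible space. For a fibred structure, a stable polygon with boundary on the $F_t(P)$ has $p = t$ everywhere. By the maximum principle, its $B^{\toy}$ component stays in the region bounded by the round sphere containing $C$. In particular, it lies in $X_0$.

Two fibred structures will be used. The first one, $\hat J$, comes from $J_N$. The second one, $\Jp$, has $J_K$ on both $K$ factors, and is positive for every $F_t(P)$.

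\subsection{Stretching the neck}
We may take the toric complex structure to be standard near $\partial U^{\toy}$. Then $J_M$ induces a tame structure $J_0$ on $B$. Let $J_s$ be the result of inserting a neck of length $s$ along $S^{15} \times N$, where $S^{15}$ is a round sphere close to $\partial U$. Shrink $X_0$ slightly, so that it lies inside this hypersurface.

\begin{lemma} \label{th:stretch}
Given $E$, the following holds for all sufficiently large $s$ and all $t \in [0,1]$. Every stable $J_s$-holomorphic polygon of area $\leq E$, with boundary on the $F_0(P)$ or on a single $F_t(P)$, lies in $X_0$.
\end{lemma}

\begin{proof}
Take a sequence of such polygons with $s \rightarrow \infty$ and with $t$ convergent. By the compactness theorem \cite[Sections 10 and 11.3]{sft}, a subsequence converges to a connected building of genus zero. Its levels lie in $B^{\toy} \times N$, $(\bC^8 \setminus \{0\}) \times N$ and $M \setminus N$. They are joined along covers of Hopf circles, each of which lies over a point of $N$.

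Project the first two kinds of levels to $N$, and remove the punctures in all levels. The result is a nodal curve as in Lemma \ref{th:no-spheres}(ii). Any component in $M \setminus N$ would become a non-constant sphere, so there is none. Hence, the polygons in our subsequence eventually stay in $U^{\toy} \times N$. There, the structure is a product, and the maximum principle confines them to $X_0$ as before.
\end{proof}

For $z \in \bC^*$, give $F_t(P)$ the flat bundle which is the chosen one on $C$, has holonomy $z$ in $q$-direction, and is trivial on the other factors. Let $\JJ$ be the path which goes from $\Jp$ to $\hat J$ through fibred structures, and then follows $J_s$ from $s = \infty$ to $s = 0$. By Lemmas \ref{th:limit} and \ref{th:stretch}, we can transport the bounding cochain $0$ along $\JJ$. The result is a brane in $B$ with potential $w$, which we denote by $F_t(P,z)$.

\begin{lemma} \label{th:monodromy}
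If $P$ and $f_2P$ belong to $\PP$, then $F_1(P,z) \cong F_0(f_2P,z)$.
\end{lemma}

\begin{proof}
Apply the deck transformation \eqref{eq:deck}, which preserves $\hat J$. Both branes are then obtained by transporting $0$ on $F_0(f_2P)$, one starting from $\Jp$ and the other from its image under $f_1 \times f_2$. Join these starting points by a path of fibred structures which are independent of $p$. Since the space of fibred structures is contractible, it suffices to show that transport along this path takes $0$ to a cochain $b$ equivalent to $0$.

All discs along the path have nonnegative Maslov index. For degree reasons, only those of index $0$ contribute to $b$, which is therefore a one-form. Those discs are constant in all factors except $K \times K$. Their moduli spaces are products of a ten-dimensional torus with those for $W \times f_2P$, so we may take $b$ to be pulled back from $W \times f_2P$. At the endpoint, the structure is positive, and the degree $2$ part of the equation for a bounding cochain reads $db = 0$. Since $H^1(S^2 \times S^2) = 0$, we have $b = dh$. The function $\exp(\pm h)$ is the required isomorphism: the contributions of non-constant discs to its differential have negative degree, hence vanish.
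\end{proof}

\subsection{Moving around the base}
Fix an arbitrary brane $L'$ in $B$ with potential $w$.

\begin{lemma} \label{th:flux}
For each $P \in \PP$ there is an integer $m(P)$ with the following property. For every $t \in [0,1]$, and all but finitely many $z \in \bC^*$,
\[
\dim \HF^*(L',F_t(P,z)) = m(P).
\]
\end{lemma}

\begin{proof}
It is enough to prove this for $t = t_0 + r$, with $t_0$ fixed and $r$ small. Write $F = F_{t_0}(P)$. After a Hamiltonian isotopy, $L'$ is transverse to $F$.

Near $F$, the translation $\phi_r$ by $r$ in $p$-direction is generated by the circle-valued Hamiltonian $q$. Choose a real function $H$, supported close to the finite set $F \cap L'$, which agrees with $q$ modulo $\bZ$ near that set. Let $h_r$ be its flow. Then $h_r^{-1}\phi_r$ is the identity near $F \cap L'$. By cutting it off in a thin neighbourhood of $F$, we get diffeomorphisms $\chi_r$ of $B$, with $\chi_0 = \id$, which are the identity near $L'$. Both $F$ and $L'$ are Lagrangian for $\omega_r = \chi_r^*\omega_B$. For a class $A$ with boundary on $F \cup L'$, Stokes' theorem gives
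\begin{equation} \label{eq:areas}
\omega_r(A) = \omega_B(A) + r\,k(A), \qquad k(A) = \int_{\partial A \cap F} d(q-H) \in \bZ.
\end{equation}
If we also use $d(q-H)$ to describe the flat bundle, then $\mathit{hol}(\partial A)$ is $z^{k(A)}$ times a factor independent of $z$.

By Hamiltonian invariance, the group we want is $\HF^*(h_rL',F_{t_0+r}(P,z))$. Pull everything back by $\psi_r = h_r\chi_r$. The symplectic form becomes $\omega_r$, and the Lagrangian submanifolds become $L'$ and $F$. We now identify their bounding cochains.

That on $F$ is obtained by transporting $0$ along $\psi_r^*\JJ$. On the support of $\psi_r$, the structures in $\JJ$ form a compact set. Hence, for small $r$, all the paths $\psi_{r'}^*\JJ$ with $|r'| \leq |r|$ are uniformly $\omega_r$-tame. Their starting points are positive for $F$, and Lemma \ref{th:stretch} applies to them uniformly, because $\psi_{r'}(F) = F_{t_0+r'}(P)$. By the last part of Lemma \ref{th:limit}, we may transport $0$ along $\JJ$ itself instead, with weights given by $\omega_r$.

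On $L'$ we have the original bounding cochain, but for the structure $\chi_r^*J_0$. Along the path $\chi_{r'}^*J_0$, the moduli spaces of discs with boundary on $L'$ are constant, as are their boundary evaluation maps and areas. We may therefore use the original bounding cochain with $J_0$.

All moduli spaces involved are now independent of $r$ and $z$. These parameters enter only through the weights in \eqref{eq:weights}. By \eqref{eq:areas}, the Floer differential is $D(\hbar^r z)$, where $D(Z)$ is a fixed finite matrix of Laurent series in $Z$ over $R$. Since each $\omega_r$ tames all the structures used, these series converge whenever the valuation of $Z$ is close to $0$. A nonzero convergent Laurent series has only finitely many zeros of the form $\hbar^r z$, for fixed $r$, because its leading coefficient in $\hbar$ is a nonzero Laurent polynomial in $z$. Apply this to the minors of $D$. It follows that for every small $r$, and all but finitely many $z$, the rank of $D(\hbar^r z)$ is the size of the largest nonzero minor of $D(Z)$.
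\end{proof}

\begin{proposition} \label{th:vanishing}
For every brane $L'$ in $B$ with potential $w$, there is a $z \in \bC^*$ such that $\HF^*(L',F_0(L_1,z)) = 0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{th:monodromy} and \ref{th:flux},
\begin{equation} \label{eq:periodic}
m(f_2L_2) = m(L_2), \qquad m(f_2^{-1}L_1) = m(L_1).
\end{equation}
Up to Hamiltonian isotopy, $f_2L_2 = \tau_{L_1}L_2$ and $f_2^{-1}L_1 = \tau_{L_2}^{-1}L_1$. Set $n = \dim \HF^*(L_1,L_2)$, which is also the dimension of $\HF^*(L_2,\tau_{L_2}^{-1}L_1)$. Up to shifts of the summands, Theorem \ref{th:triangle} gives exact triangles
\[
L_1^{\oplus n} \rightarrow L_2 \rightarrow f_2L_2, \qquad
L_2^{\oplus n} \rightarrow f_2^{-1}L_1 \rightarrow L_1.
\]
Apply Theorem \ref{th:kunneth} with $G = C \times S^1 \times (\{0\} \times S^1) \times W$, and then transport along $\JJ$. For the three spheres in either triangle, this yields an $A_\infty$-functor to $\Fuk(B)_w$ which takes $P$ to $F_0(P,z)$. Such functors preserve exact triangles. Taking Floer cohomology with $L'$ for generic $z$, and using \eqref{eq:periodic}, we find that
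\[
n\, m(L_1) \leq 2\, m(L_2), \qquad n\, m(L_2) \leq 2\, m(L_1).
\]
Since $n \geq 3$, both numbers are zero.
\end{proof}

\subsection{Intersection numbers}
Write $\Lambda = \Lambda_0(L_1) \subset N$. In $N^{\triv}$, we consider products
\begin{equation} \label{eq:products}
\Lambda' = \Pi \times Q_1 \times Q_2,
\end{equation}
where $\Pi$ is a linear Lagrangian torus in the four-torus $T^2$, and the $Q_k \subset K$ are Lagrangian spheres. Equip $M$ with a product of structures on $K$ which have no non-constant spheres, are standard on the tubular neighbourhoods of $T$ and of the points, and have no non-constant discs on the $Q_k$. The proof of Lemma \ref{th:stretch} applies, and makes $F' = C \times \Lambda'$ into a brane in $B^{\triv}$ with potential $w$. The size of the tubular neighbourhood, and hence the bound on $\delta$, is independent of $\Lambda'$.

Let $\bC P^j$ denote a linear subspace of the exceptional divisor of $B^{\toy}$.

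\begin{lemma} \label{th:classes}
For every $z$, the space $\OO(F_0(L_1,z))$ contains a class
\[
\sum_{j=0}^7 \pm\lambda^j\, [\bC P^j \times \Lambda].
\]
The same holds for $\OO(F')$, with $\Lambda'$ instead of $\Lambda$.
\end{lemma}

\begin{proof}
Near $p = 0$, we have $\hat J = \Jp$. By Lemma \ref{th:stretch}, the closed-open map can be computed, modulo any $\hbar^E$ and hence exactly, from $\Jp$-holomorphic discs. These are products of discs in $B^{\toy}$ and points of $\Lambda$. The self-Floer cohomology of our brane is therefore $\HF^*(C,C) \otimes H^*(\Lambda)$. If $x \in H^*(B;R)$ restricts to $\sum_j u^j \otimes x_j$ on $B^{\toy} \times \Lambda$, Lemma \ref{th:toy} shows that its image is $e \otimes \sum_j \pm\lambda^j x_j$. Since $e \neq 0$, any $x$ in the kernel satisfies $\sum_j \pm\lambda^j \int_\Lambda x_j = 0$, which is the claim. The proof for $F'$ is the same.
\end{proof}

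Recall that, with real coefficients and for trivial normal bundle,
\[
H^*(B) = H^*(M) \oplus uH^*(N) \oplus \cdots \oplus u^7H^*(N).
\]
Here, $H^*(M)$ acts on the other summands through $i^*$, and $\int_B u^8v = -\int_N v$. We have $c_1(B) = 7u$ and $[\omega_B] = [\omega_M] + 2\pi\delta u$. If $v \in H^6(N)$ is Poincar\'e dual to $\Lambda$, then $\pm u^{8-j}v$ is Poincar\'e dual to $\bC P^j \times \Lambda$. The same formulae hold for $B^{\triv}$.

\begin{lemma} \label{th:topology}
Suppose that $\phi: B^{\triv} \rightarrow B$ is a symplectic isomorphism. Then there is a product \eqref{eq:products} for which the seven numbers
\[
[\bC P^j \times \Lambda] \cdot \phi_*[\bC P^{8-j} \times \Lambda'], \qquad 1 \leq j \leq 7,
\]
are nonzero and agree up to sign.
\end{lemma}

\begin{proof}
Since $\phi^*$ preserves $c_1$, it preserves $u$. Let $v'$ be Poincar\'e dual to $\Lambda'$. Up to sign, each of the seven numbers equals
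\begin{equation} \label{eq:number}
\int_{B^{\triv}} \phi^*(uv)\, u^6\, (uv') = \int_{B^{\triv}} \phi^*(u^2v)\, (u^6v').
\end{equation}

Let $H_1,\dots,H_7 \subset H^2(M)$ be the second cohomology groups of the factors. We claim that $\phi^*$ permutes them. Suppose that a class $cu + \sum_k x_k$, with $x_k \in H_k$, has zero cube. Then $c = 0$, and at most two $x_k$ are nonzero. If there are two, both have square zero. A linear space of such classes therefore lies in some $H_k \oplus H_l$. If both its projections are nonzero, both are isotropic, and the space has dimension at most $6$, because the intersection form of $K$ has signature $(3,19)$. The $H_k$ are thus the only $22$-dimensional spaces of classes with zero cube, which proves the claim. Since $\phi^*$ preserves the symplectic class, it also matches up the classes $[\omega_K]$ of the factors.

Now $v = \pm a_1a_2\, i^*(x_3x_4)$, where $a_1,a_2 \in H^1(T^2)$, and $x_3 \in H_3$, $x_4 \in H_4$ are Poincar\'e dual to $W$ and $L_1$. Since $H^3(B^{\triv}) = uH^1(T^2)$, we can write $\phi^*(ua_k) = ua_k'$. The factors $H_3,H_4$ are the only ones containing classes $x$ with $ux^2 \neq 0$, so $\phi^*$ preserves or exchanges them. It follows that
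\[
\phi^*(u^2v) = \pm u^2 a_1'a_2'\, x_3'x_4',
\]
where $x_3' \in H_3$ and $x_4' \in H_4$ are nonzero and orthogonal to $[\omega_K]$. Moreover, $a_1'a_2' \neq 0$, because $u^2v \neq 0$.

By Lefschetz theory, the vanishing cycles of a pencil of quartics span $[\omega_K]^\perp$. Hence there are Lagrangian spheres $Q_1,Q_2$ on which $x_3',x_4'$, respectively, are nonzero. The constant two-form $a_1'a_2'$ is nonzero and degenerate, so it is not a multiple of the symplectic form of $T^2$. It is therefore nonzero on some Lagrangian plane. By density we can take that plane to be rational, and it then defines $\Pi$. With these choices, \eqref{eq:number} equals $\pm\int_{\Lambda'} a_1'a_2'\,x_3'x_4' \neq 0$.
\end{proof}

\subsection{The examples}
It remains to put the two halves together.

\begin{corollary} \label{th:main}
Let $f_1,f_2$ satisfy Assumption \ref{th:f}, and let $i: N \rightarrow K^7$ be any symplectic embedding homotopic to $g$. For all sufficiently small $\delta$, there is no symplectic isomorphism between $B$ and $B^{\triv}$.
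\end{corollary}

\begin{proof}
Suppose that $\phi: B^{\triv} \rightarrow B$ is one. Choose $\Lambda'$ as in Lemma \ref{th:topology}, and set $L' = \phi(F')$. For every $z$, Lemma \ref{th:classes} provides classes in $\OO(F_0(L_1,z))$ and $\OO(L')$. Their intersection number is $\lambda^8$ times a sum of seven nonzero integers of the same absolute value. Since seven is odd, that sum is nonzero. By Theorem \ref{th:cardy}, $\HF^*(L',F_0(L_1,z)) \neq 0$ for every $z$, which contradicts Proposition \ref{th:vanishing}.
\end{proof}

Both manifolds are simply-connected, since $K^7$ is. For completeness, we recall why they are deformation equivalent; this argument is essentially the one from \cite{flux}.

\begin{addendum}
For the example from Section \ref{subsec:quartic}, and suitable homotopies $g_{k,p}$, the manifolds $B$ and $B^{\triv}$ are diffeomorphic and symplectically deformation equivalent.
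\end{addendum}

\begin{proof}
Write $f$ as a product of maps $\tau_S^{\pm 2}$, and choose a closed two-form $\beta$ with nonzero integral over each of the spheres $S$. By \cite[Proposition 1.1]{lectures}, each factor extends to a smooth family of automorphisms of $\omega_K + r\beta$, for small $r \geq 0$. For $r > 0$, these are symplectically isotopic to the identity, by isotopies depending continuously on $r$. Use these isotopies, and their conjugates by $\iota$, to define $g$. Deform $\omega_M$ correspondingly on its third and fourth factors.

For small $r > 0$, the submanifold $i(N)$ is still symplectic. Its form is close and cohomologous to that obtained from \eqref{eq:deck} for the deformed automorphisms. The latter manifold is isomorphic to the deformed $N^{\triv}$, by a map homotopic to $g$. By Moser's argument and Lemma \ref{th:h}, $i(N)$ and $N^{\triv}$ are isotopic symplectic submanifolds of the deformed $M$. Blowing up throughout the deformation and the isotopy, with sufficiently small size, gives the result.
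\end{proof}

\end{document}
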